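\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amsfonts}
\begin{document}
\noindent
{\Large EVERY SCHROEDINGER OPERATOR IS A LOW--ENERGY\\ SECTOR OF PERELMAN'S FUNCTIONAL}
\vskip1cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} We show that Schroedinger quantum mechanics on a closed manifold of dimension $n\geq 2$, with arbitrary smooth metric and potential, is exactly the low--energy sector of Perelman's functional on a space with one extra dimension. The agreement holds for all states below any prescribed energy, up to a shift of the zero of energy, and the extra dimension cannot be dispensed with. On noncompact spaces eight extra dimensions always suffice. We also obtain, for all $n\geq 2$, a bijection between conformal metrics and potentials.

\section{Introduction}

Isidro, Santander and Fern\'andez de C\'ordoba \cite{ISF} proposed a dictionary between conformal metrics on a closed surface and quantum systems on it, the potential being $U=-R/2$. They related Perelman's functional \cite{PERELMAN} to Schroedinger's, for the single wavefunction ${\rm e}^{{\rm i}f}$ built from the conformal factor and up to a kinetic remainder. This was developed in refs. \cite{SURFACES} and extended to conformally flat $n$--manifolds in ref. \cite{MECHANICS}, still for one wavefunction, with a remainder, and with $U$ proportional to $R$ (see also \cite{CARROLL} for the link with the quantum potential). Ref. \cite{ISF} further suggested that quantum mechanics in any dimension, compact or not, might be a low--energy approximation to another theory.

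Here we prove a precise form of that suggestion, the other theory being Perelman's functional itself. The metric, the potential and the wavefunction will all be arbitrary, and there will be no remainder. Sections \ref{space} and \ref{perel} contain the necessary formulae. In section \ref{dict} we show that the rule $U=-R/2$ misses some potentials, and replace it with a true bijection (Theorem 1). Our main result is in section \ref{one}: every Schroedinger operator on a closed manifold of dimension $n\geq2$ is the low--energy part of Perelman's functional on a circle bundle (Theorem 2). Section \ref{open} removes the assumption of compactness (Theorem 3).

\section{A fibred space}\label{space}

Let $(\mathbb{M},g)$ be a connected Riemannian manifold without boundary, of dimension $n\geq 2$ and scalar curvature $R$.\footnote{All data are $C^\infty$, and Planck's constant and the mass equal 1. Unless otherwise indicated, $\nabla$, $\nabla^2={\rm div}\,{\rm grad}$, ${\rm d}V$ and inner products refer to $g$. For 2--forms, $|F|^2=\frac12F_{ij}F^{ij}$.} We consider bundles $\pi:\mathbb{N}\to\mathbb{M}$ whose fibre is a product of circles and 2--spheres of radii ${\rm e}^{\sigma_a(x)}$, with the metric
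\begin{equation}
G=g+\sum_a{\rm e}^{2\sigma_a}h_a .
\label{metric}
\end{equation}
For a sphere, $h_a$ is the unit round metric, and we put $k_a=2$, $r_a=2$, $F_a=0$. For a circle, $h_a=({\rm d}\theta_a+A_a)^2$ with $\theta_a$ of period $2\pi$, and we put $k_a=1$, $r_a=0$, $F_a={\rm d}A_a$. The gauge potentials are local 1--forms on $\mathbb{M}$, patched together by $\theta\to\pm\theta+\tau(x)$, $A\to\pm A-{\rm d}\tau$.

The fibre over $x$ has volume $v(x)$, a constant multiple of ${\rm e}^{s}$, where $s:=\sum_ak_a\sigma_a$. Thus ${\rm d}V_G=v\,{\rm d}V{\rm d}\nu$, with $\nu$ the uniform probability measure on the fibre. O'Neill's formula \cite[9.37]{BESSE} gives
\begin{equation}
R_G=8W-2\nabla^2s-(\nabla s)^2,
\label{oneill}
\end{equation}
where
\begin{equation}
8W:=R+\sum_a\Big(r_a{\rm e}^{-2\sigma_a}-k_a(\nabla\sigma_a)^2-\frac12{\rm e}^{2\sigma_a}|F_a|^2\Big).
\label{W}
\end{equation}
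We will also need the following identity, valid for any function $s$ and compactly supported $\psi$. It follows by expanding the square and integrating $-2\nabla s\cdot\nabla|\psi|^2$ by parts:
\begin{equation}
\int_{\mathbb{M}}4\big|\nabla({\rm e}^{-s/2}\psi)\big|^2{\rm e}^{s}\,{\rm d}V=\int_{\mathbb{M}}\Big[4|\nabla\psi|^2+\big(2\nabla^2s+(\nabla s)^2\big)|\psi|^2\Big]{\rm d}V.
\label{parts}
\end{equation}

\section{Perelman's functional}\label{perel}

In terms of $\Phi={\rm e}^{-\varphi/2}$, Perelman's functional $\int{\rm e}^{-\varphi}(|\nabla\varphi|_G^2+R_G)\,{\rm d}V_G$ is quadratic \cite{PERELMAN}:
\begin{equation}
{\cal F}[\Phi,G]=\int_{\mathbb{N}}\big(4|\nabla\Phi|_G^2+R_G|\Phi|^2\big){\rm d}V_G=8\langle\Phi,P\Phi\rangle,\qquad P:=-\frac12\nabla_G^2+\frac18R_G .
\label{F}
\end{equation}
We use (\ref{F}) for complex, compactly supported $\Phi$. On a closed manifold this is, by polarisation, the only Hermitian extension of the functional that is invariant under complex conjugation. On the quantum side, a real potential $U$ defines
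\begin{equation}
H_U:=-\frac12\nabla^2+U,\qquad {\cal E}_U[\psi]:=\int_{\mathbb{M}}\Big(\frac12|\nabla\psi|^2+U|\psi|^2\Big){\rm d}V .
\end{equation}
Let $e_0(U)$ denote the infimum of ${\cal E}_U$ over normalised $\psi$.

We first reduce ${\cal F}$ along the fibres. Reductions of this kind are known \cite{LOTT, MAZHU}, and we derive the version we need. Put $\Psi=v^{1/2}\Phi$. Let $D={\rm d}-\sum_aA_a\partial_{\theta_a}$ be the horizontal derivative, and $\nabla_a$ the gradient on the $a$--th unit circle or sphere. Derivatives in $\theta_a$ integrate to zero over the fibre, so (\ref{parts}) holds with $D$ in place of $\nabla$ after integration against $\nu$. Its last two terms cancel those of (\ref{oneill}), leaving
\begin{equation}
\frac18{\cal F}[\Phi,G]=\int\Big(\frac12|D\Psi|^2+\frac12\sum_a{\rm e}^{-2\sigma_a}|\nabla_a\Psi|^2+W|\Psi|^2\Big){\rm d}V{\rm d}\nu .
\label{reduced}
\end{equation}
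Split $\Psi$ into its fibre average and a part with zero average. The two parts are orthogonal both in $L^2$ and for the form (\ref{reduced}). The first corresponds to the range of the isometry
\begin{equation}
J:L^2(\mathbb{M})\to L^2(\mathbb{N}),\qquad J\psi:=(v^{-1/2}\psi)\circ\pi,
\end{equation}
and (\ref{reduced}) gives
\begin{equation}
{\cal F}[J\psi,G]=8\,{\cal E}_W[\psi],\qquad PJ=JH_W .
\label{exact}
\end{equation}

Now let $\Psi$ have zero average, and suppose that all the radii are at most $\ell$. Put $m(x)^2=\int|\Psi|^2{\rm d}\nu$. The first nonzero eigenvalue of a product of unit circles and spheres is at least 1, so the middle term of (\ref{reduced}) contributes at least $m^2/2\ell^2$ on each fibre. Moreover $m\,{\rm d}m={\rm Re}\int\Psi^*D\Psi\,{\rm d}\nu$, so the Lipschitz function $m$ satisfies $(\nabla m)^2\leq\int|D\Psi|^2{\rm d}\nu$ almost everywhere. The other two terms therefore contribute at least ${\cal E}_W[m]$, and
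\begin{equation}
\frac18{\cal F}[\Phi,G]\geq\Big(e_0(W)+\frac1{2\ell^2}\Big)\|\Phi\|^2\qquad\mbox{for }\Phi\perp{\rm range}\,J .
\label{gap}
\end{equation}

We will say that $G$ {\it realises $H_U$ at scale $\ell$, with shift $E$}, if all its radii are at most $\ell$ and $W=U-E$. By (\ref{exact}), $P+E$ then contains a unitary copy of the whole of $H_U$. By (\ref{gap}), it contains nothing else below the energy $e_0(U)+1/2\ell^2$. In that range the two operators have the same spectrum, with multiplicities, and $J$ identifies their spectral subspaces.\footnote{On noncompact $\mathbb{M}$, spectral statements assume $e_0(U)>-\infty$ and refer to Friedrichs extensions. Eqn. (\ref{exact}) holds on compactly supported functions regardless.} The question is which potentials can be realised.

\section{The conformal dictionary}\label{dict}

Let $\mathbb{M}$ be closed, and let us first see what can be done without extra dimensions. The rule $U=-R/2$ of ref. \cite{ISF} does not reach every potential, even up to constants. On the round $S^2$ with height function $z$, the curvature $R_f$ of any metric $g_f={\rm e}^{-f}g$ obeys the Kazdan--Warner identity $\int\nabla R_f\cdot\nabla z\,{\rm e}^{-f}{\rm d}V=0$ \cite{KW}. This excludes $U=z+{\rm const}$.

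A better rule can be read off from ${\cal F}$. For any $g$ and $n$, the metric $g_f={\rm e}^{-f}g$ has volume element ${\rm e}^{-nf/2}{\rm d}V$, and
$$
{\rm e}^{-f}R_f=R+(n-1)\nabla^2f-\frac{(n-1)(n-2)}{4}(\nabla f)^2 .
$$
Applying (\ref{parts}) with $s=-(n-2)f/2$ we find, for every $\psi$,
\begin{equation}
{\cal F}\big[{\rm e}^{(n-2)f/4}\psi,\,g_f\big]=8\,{\cal E}_{U_f}[\psi],\qquad 8U_f:=R+\nabla^2f-\frac{n-2}{4}(\nabla f)^2 .
\label{conformal}
\end{equation}
Conversely, given $U$, let us solve $U_f=U-E$ for $f$ and the constant $E$. For $n=2$ this is the linear equation $\nabla^2f=8U-8E-R$. It is solvable for exactly one $E$, and $f$ is then unique up to a constant. For $n\geq3$, the usual ground--state substitution $\chi={\rm e}^{-(n-2)f/4}$ turns it into
$$
\Big(-\frac{4}{n-2}\nabla^2+R-8U\Big)\chi=-8E\chi,\qquad\chi>0 .
$$
The operator on the left has exactly one positive eigenfunction up to scale, namely its ground state. We have proved:

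\medskip\noindent
{\bf Theorem 1.} {\it On any closed $(\mathbb{M},g)$ with $n\geq2$, the map $g_f\mapsto U_f$ is a bijection from metrics conformal to $g$, modulo scale, onto potentials, modulo constants. Under it Perelman's functional and the Schroedinger energy are related by (\ref{conformal}) for all wavefunctions.}

\medskip
This matches the energies but not the norms, since the squared norm of ${\rm e}^{(n-2)f/4}\psi$ in $g_f$ is $\int{\rm e}^{-f}|\psi|^2{\rm d}V$. No dictionary that preserves positions can match both in $n$ dimensions. Indeed, suppose that $\pi:\mathbb{N}\to\mathbb{M}$ is a surjective local diffeomorphism, that $G$ is any metric on $\mathbb{N}$, and that $PJ=J(H_U-E)$ for $J\psi=\kappa\,(\psi\circ\pi)$ with some weight $\kappa>0$. The second--order terms give $G=\pi^*g$. The first--order terms then give ${\rm d}\kappa=0$, and the remaining ones give $8(U-E)=R$. So an extra dimension is needed whenever $8U-R$ is not constant.

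\section{One extra dimension}\label{one}

Let $\mathbb{M}$ still be closed, and let the fibre be a single circle. By (\ref{W}), the condition $W=U-E$ reads
\begin{equation}
(\nabla\sigma)^2+\frac12{\rm e}^{2\sigma}|F|^2=\rho,\qquad\rho:=R-8U+8E .
\label{HJ}
\end{equation}
This is a Hamilton--Jacobi equation, and we need a globally smooth solution. When $\rho>0$ there is none with $F=0$, because $\sigma$ has critical points.

The difficulty is peculiar to Perelman's functional. For the operator $-\nabla_G^2+\xi R_G$ with $F=0$, the reduced potential is $\xi R+(\frac12-2\xi)\nabla^2\sigma+(\frac14-2\xi)(\nabla\sigma)^2$. This can be prescribed up to a constant, as in section \ref{dict}, for every $\xi$ except Perelman's value $\xi=1/4$, where the Laplacian drops out.

\subsection{Surfaces}

For $n=2$, choose $E$ so that $\rho>0$, choose an integer $k\geq1$, and set
\begin{equation}
{\rm e}^{\sigma}=\ell_k:=\frac1{2\pi k}\int_{\mathbb{M}}\sqrt{2\rho}\,{\rm d}V,\qquad F=\frac{\sqrt{2\rho}}{\ell_k}\,{\rm d}V .
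\label{surface}
\end{equation}
This solves (\ref{HJ}), and $F$ is the curvature of a circle bundle. To see the latter, take primitives of $F$ on a disc and on the complement of its centre. By Stokes' theorem their difference has period $\pm2\pi k$, so it is the differential of a circle--valued transition function. If $\mathbb{M}$ is not orientable, the same argument applies with $F$, $A$ and $\theta$ changing sign along with the local orientation. Finally, $\ell_k\to0$ as $k\to\infty$.

For fixed $k$, (\ref{surface}) is the only solution with constant radius and positive $F$. Hence such pairs $(\ell_k,F)$ correspond bijectively to potentials $W<R/8$. Here (\ref{oneill}) gives $W=R_G/8$: the potential is a scalar curvature, as proposed in \cite{ISF}, but that of a 3--manifold.

\subsection{Higher dimensions}

For $n\geq3$ the condition ${\rm d}F=0$ is a real constraint. We take $\mathbb{N}=\mathbb{M}\times S^1$, $\varepsilon=1/(8E)$ and $A=\sqrt{2/\varepsilon}\,B$, with $B$ a global 1--form. Then (\ref{HJ}) becomes
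\begin{equation}
{\rm e}^{2\sigma}|{\rm d}B|^2+\varepsilon(\nabla\sigma)^2=1+\varepsilon(R-8U).
\label{eps}
\end{equation}
At $\varepsilon=0$ it is solved by $\sigma=-\ln|{\rm d}B|$, provided that ${\rm d}B$ has no zeros. We will find such a $B$, make it generic, and then continue the solution to $\varepsilon>0$.

\medskip\noindent
{\it Step 1: a field strength without zeros.} The bundle $\Lambda^2T^*\mathbb{M}$ has a nowhere vanishing section. For $n\geq4$ this is because its rank exceeds $n$. For $n=3$ and $\mathbb{M}$ orientable, $\mathbb{M}$ is parallelisable. For $n=3$ and $\mathbb{M}$ nonorientable, the bundle is orientable of rank 3, and the only obstruction is its Euler class in $H^3(\mathbb{M};\mathbb{Z})=\mathbb{Z}_2$. That class is detected by its reduction mod 2. This is a Stiefel--Whitney number of $\mathbb{M}$, and it vanishes because every closed 3--manifold is a boundary.

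We now use Gromov's convex integration theorem \cite{GROMOV, EM}: {\it an open, ample, first--order differential relation that has a formal solution has a smooth solution.} Ampleness means the following. Fix a 1--jet and vary only its derivative transverse to a hyperplane. Then each connected component of the set of allowed values must have the whole affine space as its convex hull.

The relation ${\rm d}B\neq0$ is open, and the section just found provides a formal solution. Varying the derivative transverse to the hyperplane $\ker\zeta$ replaces ${\rm d}B$ with ${\rm d}B+\zeta\wedge\gamma$, where $\gamma$ is any covector. The forbidden $\gamma$ form the empty set or an affine line. Since $n\geq3$, the complement is connected and has full convex hull. Hence there is a $B$ with ${\rm d}B$ nowhere zero.

\medskip\noindent
{\it Step 2: a bracket condition.} Write $\omega={\rm d}B$, and let $y^\alpha$ be the components of an embedding of $\mathbb{M}$ in Euclidean space. Define an operator $L$ on 1--forms, and vector fields $X_\alpha$ acting on functions $u$, by
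\begin{equation}
L\beta:=\langle\omega,{\rm d}\beta\rangle,\qquad X_\alpha u:=L(u\,{\rm d}y^\alpha)=\langle\omega,{\rm d}u\wedge{\rm d}y^\alpha\rangle .
\label{fields}
\end{equation}
We claim that, after a $C^\infty$--small change of $B$, the $X_\alpha$ and their iterated commutators span every tangent space.

Fix two indices and write $X=X_\alpha$, $Y=X_{\alpha'}$, $y=y^{\alpha'}$. Note that $Yy=0$. Put $K=2n-1$, and let ${\cal O}$ be the open set of $(K+1)$--jets of 1--forms $B$ at which $Xy\neq0$. As the two indices vary, these sets cover all jets with $\omega\neq0$.

Let $Y_0=Y$ and $Y_k=[X,Y_{k-1}]$. The value of $Y_k$ at a point $p$ depends on the $k$--jet of $\omega$. By induction on $k\geq1$, in local coordinates,
\begin{equation}
Y_k=X^{i_1}\cdots X^{i_k}\partial_{i_1}\cdots\partial_{i_k}Y-Y^{i_1}X^{i_2}\cdots X^{i_k}\partial_{i_1}\cdots\partial_{i_k}X+\ldots,
\label{top}
\end{equation}
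where the omitted terms contain only derivatives of order less than $k$.

For $1\leq k\leq K$, add to $B$ the form $(y-y(p))^{k+1}\gamma/(k+1)!$, with $\gamma(p)$ orthogonal to ${\rm d}y$. Then $\omega$ changes by $(y-y(p))^k\,{\rm d}y\wedge\gamma/k!$, up to terms vanishing to order $k+1$ at $p$. Thus $X,Y_0,\ldots,Y_{k-1}$ are unchanged at $p$. So is the second term of (\ref{top}), because $Yy=0$. The first term changes by
$$
-(Xy)^k\,|{\rm d}y|^2\,\gamma^\sharp ,
$$
where $\gamma^\sharp$ is the vector dual to $\gamma(p)$. This is an arbitrary vector of $\ker{\rm d}y$, which is a complement to $X(p)$.

Consider the map sending a jet in ${\cal O}$ to the projections of $Y_1,\ldots,Y_K$ along $X$ onto $\ker{\rm d}y$. The variations just described act triangularly, so this map is a submersion on the jets over each point $p$. The $(n-1)\times K$ matrices of rank less than $n-1$ form finitely many submanifolds, of codimension at least $K-n+2=n+1$. The same is therefore true of the jets in ${\cal O}$ for which $X,Y_1,\ldots,Y_K$ fail to span. By Thom's jet transversality theorem, a $C^\infty$--dense set of forms $B$ avoids these submanifolds for all pairs of indices. Since $\omega\neq0$ is an open condition, the claim follows. Fix such a form $B_0$ and put $\sigma_0=-\ln|{\rm d}B_0|$.

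By compactness, finitely many iterated commutators $X_I$ (including the $X_\alpha$) span everywhere, and they continue to do so for $B$ near $B_0$. When expanded, $X_I$ is a sum of products of the $X_\alpha$. Applying (\ref{fields}) to the leftmost factor of each product gives $X_I=LQ_I$, where $Q_I$ is a differential operator from functions to 1--forms. The tensor $T=\sum_IX_I\otimes X_I$ is positive definite, so any vector field $Z$ equals $\sum_Ic_IX_I$ with $c_I=T^{-1}(Z,X_I)$. Setting $Qu:=\sum_IQ_I(c_Iu)$ we obtain
\begin{equation}
LQu=Zu+\mu u,\qquad\mu:=\sum_IX_Ic_I .
\label{key}
\end{equation}
The function $\mu$ and the coefficients of $Q$ depend smoothly on finite jets of $B$ and $Z$.

\medskip\noindent
{\it Step 3: continuation in $\varepsilon$.} We use the Nash--Moser theorem in the following form \cite[III.1.1.3]{HAMILTON}: {\it a smooth tame map between tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses on an open set, is locally surjective there.} Spaces of smooth sections over a closed manifold are tame, and nonlinear differential operators are smooth tame maps \cite[part II]{HAMILTON}. We apply this to
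$$
{\cal N}(\sigma,B,\varepsilon):=\big({\rm e}^{2\sigma}|{\rm d}B|^2+\varepsilon(\nabla\sigma)^2,\ \varepsilon\big),\qquad{\cal N}(\sigma_0,B_0,0)=(1,0).
$$
With $Z:={\rm e}^{-2\sigma}\nabla\sigma$, the derivative in the direction $(u,\beta,\eta)$ is
$$
\Big(2{\rm e}^{2\sigma}\big(|\omega|^2u+\varepsilon Zu+L\beta\big)+\eta(\nabla\sigma)^2,\ \eta\Big).
$$
Choose $\beta=-\varepsilon Qu$. By (\ref{key}) all derivatives of $u$ cancel, and the inner bracket becomes $(|\omega|^2-\varepsilon\mu)u$. The factor $|\omega|^2-\varepsilon\mu$ is positive on a neighbourhood of $(\sigma_0,B_0,0)$. On that neighbourhood, the derivative takes any prescribed value $(h,\eta)$ at
\begin{equation}
u=\frac{h-\eta(\nabla\sigma)^2}{2{\rm e}^{2\sigma}(|\omega|^2-\varepsilon\mu)},\qquad\beta=-\varepsilon Qu .
\end{equation}
This right inverse is linear in $(h,\eta)$, and it is a differential operator in all its arguments, so it is smooth tame. The image of ${\cal N}$ therefore contains a neighbourhood of $(1,0)$. In particular it contains $(1+\varepsilon(R-8U),\varepsilon)$ for all small $\varepsilon>0$. This solves (\ref{eps}), and hence (\ref{HJ}) for all large $E$.

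Finally, (\ref{HJ}) is invariant under $\sigma\to\sigma-c$, $A\to{\rm e}^{c}A$ for constant $c$. So the circle can be made as small as we please without changing $E$. Together with the case of surfaces and the end of section \ref{dict}, this proves:

\medskip\noindent
{\bf Theorem 2.} {\it Let $(\mathbb{M},g)$ be closed, with $n\geq2$, and let $U$ be any smooth potential. There is an $E_*$ such that, for all $E>E_*$ and $\ell>0$, a smooth metric on a circle bundle over $\mathbb{M}$ realises $H_U$ at scale $\ell$ with shift $E$. For $n\geq3$ the bundle can be taken to be $\mathbb{M}\times S^1$. Unless $8U-R$ is constant, no position--preserving realisation exists in dimension $n$.}

\medskip
The hypothesis $n\geq2$ is needed. On a circle, (\ref{W}) reduces to $8W=-(\sigma')^2$, so $W$ attains its maximum at two points at least, which a general potential does not.

\section{Noncompact spaces}\label{open}

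Now let $(\mathbb{M},g)$ be arbitrary, not necessarily compact or complete. One circle is sometimes still enough. On $\mathbb{R}^3\setminus\{0\}$, the metric
\begin{equation}
G={\rm d}{\bf x}^2+\ell^2{\rm e}^{-8\sqrt{2r}}\,{\rm d}\theta^2,\qquad r=|{\bf x}|,
\end{equation}
has $W=-1/r$. By (\ref{exact}) and (\ref{gap}), for $\ell\leq1$ the negative spectrum of $P$ is exactly that of the hydrogen atom. However, circles alone always give $8W\leq R$, which excludes the harmonic oscillator. For the general case we take the fibre $S^2\times T^6$, with all $A_a=0$.

We first show that, for any smooth $\rho>0$, there are complex functions $z_1,z_2,z_3$ on $\mathbb{M}$ with
\begin{equation}
|z_\alpha|\leq1,\qquad|\nabla z_1|^2+|\nabla z_2|^2+|\nabla z_3|^2=\rho .
\label{density}
\end{equation}
We use Nash's spirals \cite{NASH}, with phases chosen to cancel their usual error term.

Call an open set $\Omega$ {\it admissible}\/ if it lies in a compact set $C$ such that $(\nabla S)^2=\rho'$ has a smooth solution $S$ on $\Omega$ for every smooth $\rho'$ that is sufficiently $C^2$--close to $\rho$ on $C$. Any compact subset of a two--sided hypersurface, in particular any point, has an admissible neighbourhood, with $C$ as close to the subset as we wish. Indeed, the normal exponential map of the metric $\rho g$ embeds a thin collar of a slightly larger compact piece of the hypersurface. A $C^2$--small change from $\rho$ to $\rho'$ changes this map little in $C^1$. It therefore remains an embedding, and its image contains a fixed neighbourhood of the subset. By Gauss' lemma the normal coordinate is the required $S$.

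Take a proper Morse function $q:\mathbb{M}\to[0,\infty)$. Its critical points have pairwise disjoint admissible neighbourhoods, which form our first family of sets. Remove from $\mathbb{M}$ a small open ball around each critical point, with closure inside the corresponding neighbourhood, and call the remainder $\mathbb{M}'$. For each $t$, the set $\mathbb{M}'\cap q^{-1}(t)$ is a compact subset of a two--sided hypersurface. By properness, an admissible neighbourhood of it contains $\mathbb{M}'\cap q^{-1}(I)$ for some open interval $I$ with $t\in I\subset(t-1,t+1)$. Refine these intervals to a locally finite cover $\{I_j\}_{j\in\mathbb{Z}}$ of $\mathbb{R}$ in which only consecutive intervals meet. The sets ${\rm int}\,\mathbb{M}'\cap q^{-1}(I_j)$, for $j$ even and for $j$ odd, form the second and third families.

We now have a cover by admissible sets $\Omega_i$, in three families, each consisting of disjoint sets. We may take each $C_i$ inside the slab $|q-t|\leq1$ about the level $t$ from which it arose, and then the $C_i$ are locally finite. Choose smooth $a_i$, compactly supported in $\Omega_i$, with $\sum_ia_i^2=1$, and put
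$$
\rho':=\rho-\sum_i\lambda_i^{-2}(\nabla a_i)^2 .
$$
Each $C_i$ meets finitely many supports, and each support meets finitely many $C_i$. So the constants $\lambda_i\geq1$ can be taken large enough that $(\nabla S_i)^2=\rho'$ has a solution on every $\Omega_i$. Let $z_\alpha$ be the sum of $\lambda_i^{-1}a_i{\rm e}^{{\rm i}\lambda_iS_i}$ over the $\alpha$--th family. The summands have disjoint supports, whence $|z_\alpha|\leq 1$ and
$$
\sum_\alpha|\nabla z_\alpha|^2=\sum_i\Big(a_i^2\rho'+\lambda_i^{-2}(\nabla a_i)^2\Big)=\rho .
$$
This proves (\ref{density}).

Given $U$ and $\ell$, next choose a smooth function $w$ with
$$
0<w\leq\ell,\qquad(\nabla w)^2\leq\frac12,\qquad w^2(8U-R)<1 .
$$
The sum $\sum_i\delta_ia_i^2$ will do if the constants $\delta_i>0$ are small enough. Then
$$
\rho:=R-8U+\frac{2}{w^2}\big(1-(\nabla w)^2\big)
$$
is positive, and we solve (\ref{density}) for it. Give the sphere the radius $w$. For the six circles, let $\sigma_a$ be $\ln\ell-1$ plus the real or imaginary part of a $z_\alpha$. All radii are at most $\ell$, and (\ref{W}) gives $8W=R+2(1-(\nabla w)^2)/w^2-\rho=8U$. We have proved:

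\medskip\noindent
{\bf Theorem 3.} {\it For any $(\mathbb{M},g)$, any smooth potential $U$ and any $\ell>0$, a smooth metric on $\mathbb{M}\times S^2\times T^6$ realises $H_U$ at scale $\ell$, with zero shift.}

\section{Discussion}

Theorems 2 and 3 supply a metric $G$ for any Schroedinger operator $H_U$. Given a time--dependent wavefunction $\psi$, put $\Phi={\rm e}^{{\rm i}Et}J\psi$. By (\ref{exact}), the Schroedinger functional is
\begin{equation}
\int_{\mathbb{M}}{\rm i}\psi^*\partial_t\psi\,{\rm d}V-{\cal E}_U[\psi]=\int_{\mathbb{N}}{\rm i}\Phi^*\partial_t\Phi\,{\rm d}V_G-\frac18{\cal F}[\Phi,G],
\end{equation}
and ${\rm i}\partial_t\psi=H_U\psi$ holds if and only if ${\rm i}\partial_t\Phi=P\Phi$. This identity takes the place of the relations found in refs. \cite{ISF, MECHANICS}. Perelman's functional is the Hamiltonian of the quantum system, and the additional states that it carries can be pushed above any given energy. Passing from $\mathbb{N}$ to $\mathbb{M}$ discards the dependence on the fibre, a loss of information reminiscent of emergent quantum mechanics, although we claim no underlying deterministic model.

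As in \cite{ISF}, time is an external parameter. It is not the time of the Ricci flow. On a closed $\mathbb{N}$, the lowest eigenvalue of $P$ increases strictly along that flow unless $G$ is Ricci--flat \cite{PERELMAN}, so the flow changes the Hamiltonian. It also preserves the circle symmetry. It thus moves through the space of quantum systems $(g,W)$, and Theorem 2 shows that every system occurs as an initial datum, up to the zero of energy.

Trading a potential for an extra dimension goes back to Eisenhart \cite{EISENHART} (see \cite{FINN} for the quantum theory). There the potential comes from a nonzero momentum along the fibre, whereas here it appears at zero momentum, at the bottom of the spectrum. Refs. \cite{LOTT, MAZHU} start from a fibred metric and reduce Perelman's quantities to the base, and we have solved the inverse problem. Inverting an underdetermined linearisation by a differential operator is a method of Nash \cite{NASH} and Gromov \cite[2.3]{GROMOV}. The closest analytic work that we know of is by Sz\'ekelyhidi and Ziener \cite{SZ}. They combine that method with convex integration and a Nash--Moser iteration to construct $C^1$ divergence--free unit vector fields on domains of $\mathbb{R}^3$, which is the flat case of (\ref{HJ}) with $\sigma$ and $\rho$ constant. In section \ref{one} the variable radius absorbs the length of ${\rm d}B$, so that a bracket condition suffices for smooth solutions in every dimension $n\geq3$ and for every metric.

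Two constants remain undetermined. For $n=2$ the threshold $E_*=\max(U-R/8)$ is optimal, by (\ref{HJ}) and (\ref{surface}), but for $n\geq3$ our proof gives no explicit $E_*$. Nor do we claim that eight is the least number of extra dimensions in Theorem 3.

\end{document}
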